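\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\op}{\mathrm{op}}
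\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dm}{\mathrm{D}^{-}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}

\begin{document}
\title[Fractionally Calabi--Yau algebras via minimal resolutions]{Fractionally Calabi--Yau algebras and replication: a short proof via minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E65}

\begin{abstract}
We give a short proof of the theorem of Chan, Iyama and Marczinzik that an algebra $A$ is twisted fractionally Calabi--Yau precisely when one, or equivalently infinitely many, of its replicated algebras are minimal Auslander--Gorenstein. We reduce a minimal projective resolution modulo a square-zero ideal and find that its non-injective terms form the minimal complex of a shift of $\nu^\ell(A)$, where $\nu$ is the derived Nakayama functor. This gives both implications at once. We then deduce both directions of the description of twisted fractionally Calabi--Yau algebras of finite global dimension as stable higher Auslander algebras.
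\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The characterisation by stable higher Auslander algebras}
Kontsevich's fractional Calabi--Yau condition asks that some power of the Serre functor of a triangulated category be a shift. We consider it for a finite dimensional algebra $A$ over a field $K$, and write $D=\Hom_K(-,K)$. Suppose that $A$ is \emph{Iwanaga--Gorenstein}, that is, of finite selfinjective dimension on both sides. Then $\nu=-\Lotimes_ADA$ is a Serre functor, and in particular an autoequivalence, of $\Kb(\proj A)$.

\begin{definition}[\cite{HI,CDIM}]
Let $\ell\ge1$ and $m$ be integers. The algebra $A$ is \emph{twisted $(m,\ell)$-Calabi--Yau} if it is Iwanaga--Gorenstein and $\nu^\ell\simeq[m]\circ\phi^*$ on $\Kb(\proj A)$, where $\phi^*$ is restriction along some automorphism $\phi$ of $A$. It is \emph{twisted fractionally Calabi--Yau} if this holds for some $(m,\ell)$.
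\end{definition}

Chan, Iyama and Marczinzik \cite{CIM2} related this property to the following notions of higher Auslander--Reiten theory.

\begin{definition}
Let $d\ge1$. A module $M$ over an algebra $\Lambda$ is \emph{$d$-cluster tilting} if
\begin{align*}
\add M&=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(M,X)=0\text{ for }0<i<d\}\\
&=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(X,M)=0\text{ for }0<i<d\}.
\end{align*}
If such an $M$ exists and $\gldim\Lambda\le d$, then $\Lambda$ is \emph{$d$-representation-finite}, with \emph{stable $d$-Auslander algebra} $\underline{\End}_\Lambda(M)$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.4 and 3.8]{CIM2}}]\label{thm:stable}
Let $A$ have finite global dimension, and consider the following conditions.
\begin{enumerate}[\rm(1)]
\item $A$ is twisted fractionally Calabi--Yau.
\item For some $d\ge1$, the algebra $A$ is isomorphic to a stable $d$-Auslander algebra of a $d$-representation-finite algebra $\Lambda$.
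\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and there is $e\ge2$ such that every $d=ei-2$ with $i\ge2$ can be used. Conversely, {\rm(2)} implies {\rm(1)} when $A$ or $\Lambda$ is ring-indecomposable.
\end{theorem}

The converse is originally \cite[Theorem 8.7]{CDIM}. Its indecomposability hypothesis is not stated in \cite{CIM2}, but cannot be omitted (Example \ref{ex:connected}).

\subsection{The characterisation by replicated algebras}
For $\ell\ge1$, the \emph{replicated algebra} $A^{(\ell-1)}$ \cite{AI} is the algebra of $\ell\times\ell$ matrices
\[
A^{(\ell-1)}=\begin{pmatrix}A&&&\\ DA&A&&\\ &\ddots&\ddots&\\ &&DA&A\end{pmatrix},
\]
in which any two entries from $DA$ multiply to zero. An Iwanaga--Gorenstein algebra $B$ with $\idim B\le\domdim B$ is called \emph{minimal Auslander--Gorenstein} \cite{IS}, and \emph{higher Auslander} if also $\gldim B<\infty$.\footnote{Often $\domdim B\ge2$ is required too. This would only exclude $(m,\ell)=(0,2)$ from Theorem \ref{thm:precise}, and would not affect Theorem \ref{thm:main}.} The central result of \cite{CIM2} is the following.

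\begin{theorem}[{\cite[Theorem 1.5]{CIM2}}]\label{thm:main}
For any finite dimensional algebra $A$, these conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is twisted fractionally Calabi--Yau.
\item $A^{(i)}$ is minimal Auslander--Gorenstein for some $i>0$.
\item $A^{(i)}$ is minimal Auslander--Gorenstein for infinitely many $i>0$.
\end{enumerate}
The algebras in {\rm(2)} and {\rm(3)} are higher Auslander exactly when $\gldim A<\infty$.
\end{theorem}

We also recover the sharp form of this result, in which the Calabi--Yau dimension $(m,\ell)$ corresponds to $\idim A^{(\ell-1)}=\ell+m-1$ (Theorem \ref{thm:precise}). The case of Serre-formal algebras goes back to \cite{CIM1}, and related families of higher Auslander algebras were found by Sen \cite{Se} and Xing \cite{X}.

The proof in \cite{CIM2} assembles projective resolutions of $\nu(A),\dots,\nu^\ell(A)$ into a double complex, and shows by an induction on mapping cones that the total complex resolves an injective $A^{(\ell-1)}$-module $I$. That resolution need not be minimal, and each implication has its own argument comparing it with the minimal one. The proof also draws on results about Gorenstein triangular matrix rings \cite{XZ}, finitistic dimensions, and global dimensions of replicated algebras \cite{AI}.

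We keep from \cite{CIM2} the insight that $\nu^\ell(A)$ controls the non-injective terms in a resolution of $I$, but we do not construct a resolution. We take the minimal one and reduce it modulo the ideal of subdiagonal matrices. Minimality survives the reduction, and one short exact sequence identifies the result (Lemma \ref{lem:key}). This removes the double complex and both comparison arguments, and the same lemma replaces the auxiliary results just listed. The device of sorting a complex of graded projective modules by the degrees of its generators is due to Orlov \cite{O}. Minamoto and Yamaura \cite[Section 4]{MY} used it to compute projective dimensions over trivial extensions, and Lemma \ref{lem:key} adapts their method to minimal resolutions over $A^{(\ell-1)}$.

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:main} is proved in Section \ref{sec:AG}. In Section \ref{sec:stable} we derive from it both directions of Theorem \ref{thm:stable}, so that \cite[Theorem 8.7]{CDIM} is not needed either. Section \ref{sec:examples} contains two examples concerning the hypotheses.

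\section{Preliminaries on minimal complexes and replicated algebras}\label{sec:prelim}

Algebras are non-zero and finite dimensional over an arbitrary field $K$, and modules are finitely generated right modules. We use the following standard facts; see \cite[Section 2]{CIM1}. An algebra $A$ is Iwanaga--Gorenstein if and only if $DA$ has finite projective dimension on both sides. The two dimensions then have a common value $\idim A$, which is $\gldim A$ if the latter is finite. The dominant dimension $\domdim A$ is the first degree in which the minimal projective resolution of $DA$ has a non-injective term.

Complexes are indexed homologically, so that $Q[m]$ lies in degree $m$ for a module $Q$. A right bounded complex of projective modules is \emph{minimal} if its differentials take values in the radical. Every object of $\Dm(\mod A)$ is isomorphic to a minimal complex. This complex is unique up to isomorphism of complexes, and it is bounded if and only if the object is perfect. For any algebra $A$, we regard $\nu=-\Lotimes_ADA$ as an endofunctor of $\Dm(\mod A)$.

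\begin{lemma}\label{lem:twist}
Let $A$ be Iwanaga--Gorenstein, $\ell\ge1$ and $m\in\Z$.
\begin{enumerate}[\rm(1)]
\item $A$ is twisted $(m,\ell)$-Calabi--Yau if and only if $\nu^\ell(A)\simeq A[m]$.
\item If $\nu^\ell(A)\in(\proj A)[m]$, then $A$ is twisted $(mr,\ell r)$-Calabi--Yau for some $r\ge1$. If $A$ is basic, one can take $r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual reformulation of the definition; see \cite[Proposition 4.3]{HI} and \cite[Proposition 2.7]{CDIM}. In (2), the autoequivalence $\nu^\ell[-m]$ permutes the finitely many isomorphism classes of indecomposable projective modules. Hence some power of it fixes $A$, and the first power does if $A$ is basic.
\end{proof}

Now let $\ell\ge2$ and $B=A^{(\ell-1)}$, with diagonal idempotents $e_1,\dots,e_\ell$. Thus $e_iBe_i=A$ and $e_{i+1}Be_i=DA$. Put
\[
J:=\bigoplus_{i=1}^{\ell-1}e_{i+1}Be_i\qquad\text{and}\qquad I:=D(Be_\ell).
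\]
Then $J$ is an ideal with $J^2=0$ and $B/J=A\times\dots\times A$. The module $I$ satisfies $Ie_\ell=DA$ and $Ie_i=0$ for $i<\ell$. Reflection in the antidiagonal gives $B^{\op}\simeq(A^{\op})^{(\ell-1)}$.

\begin{observation}\label{obs}
The modules $e_2B,\dots,e_\ell B$ are projective-injective, and
\[
DB\simeq e_2B\oplus\dots\oplus e_\ell B\oplus I.
\]
The module $e_1B$ has no non-zero injective summand, and $I$ is not projective.
\end{observation}

Indeed, comparing rows with columns gives $e_{i+1}B\simeq D(Be_i)$ for $i<\ell$. Each indecomposable summand of this module is non-zero in both positions $i$ and $i+1$, whereas $e_1B$ lives only in position $1$ and $I$ only in position $\ell$.

\section{Minimal resolutions over replicated algebras}

\subsection{Minimal Auslander--Gorenstein algebras}\label{sec:AG}
We keep the notation $B$, $J$, $I$ from above. Our aim is the following sharp form of Theorem \ref{thm:main}.

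\begin{theorem}\label{thm:precise}
Let $A$ be an algebra, $\ell\ge2$ and $m\in\Z$. These conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is Iwanaga--Gorenstein and $\nu^\ell(A)\in(\proj A)[m]$.
\item $B=A^{(\ell-1)}$ is minimal Auslander--Gorenstein and $\idim B=\ell+m-1$.
\end{enumerate}
They hold if $A$ is twisted $(m,\ell)$-Calabi--Yau, and for basic $A$ they are equivalent to this property. When they hold, $B$ is higher Auslander if and only if $\gldim A<\infty$.
\end{theorem}

This contains \cite[Theorem 3.1]{CIM2}, where $A$ has to be understood as basic (Example \ref{ex:basic}). Everything rests on one lemma.

\begin{lemma}\label{lem:key}
Let $X$ be the minimal projective resolution of a $B$-module $M$. Put $P^i:=(X/XJ)e_i$ for $1\le i\le\ell$, and $P^{\ell+1}:=0$.
\begin{enumerate}[\rm(1)]
\item Each $P^i$ is a minimal complex over $A$, and $X_j\simeq\bigoplus_{i=1}^{\ell}P^i_j\otimes_Ae_iB$ for all $j$.
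\item For $1\le i\le\ell$, there is a triangle in $\Dm(\mod A)$
\[
\nu(P^{i+1})\to Me_i\to P^i\to\nu(P^{i+1})[1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $X_j$ is a direct sum of modules $Q\otimes_Ae_iB$ with $Q\in\proj A$. Modulo $J$, such a module becomes $Q$ in position $i$. The differentials still take values in the radical, since $\rad(B/J)=(\rad B)/J$.

(2) The kernel of $Xe_i\to P^i$ is $XJe_i$, which vanishes for $i=\ell$. For $i<\ell$ and a $B$-module $V$, multiplication gives a natural map
\[
(V/VJ)e_{i+1}\otimes_Ae_{i+1}Be_i\to VJe_i,
\]
well defined because $J^2=0$. It is bijective for $V=B$, hence for every projective $V$. So we have a short exact sequence of complexes
\[
0\to P^{i+1}\otimes_ADA\to Xe_i\to P^i\to0.
\]
Its left term is $\nu(P^{i+1})$, and its middle term is quasi-isomorphic to $Me_i$.
\end{proof}

\begin{proposition}\label{prop:finite}
The algebra $A$ is Iwanaga--Gorenstein if and only if $B$ is, and $\gldim A<\infty$ if and only if $\gldim B<\infty$.
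\end{proposition}

\begin{proof}
In Lemma \ref{lem:key}, the complex $P^\ell$ resolves $Me_\ell$, so $\pdim_AMe_\ell\le\pdim_BM$. Conversely, suppose that $DA$ and all the $Me_i$ have finite projective dimension. Then $\nu$ preserves perfect complexes, so the triangles show that $P^\ell,\dots,P^1$ are bounded. Hence $\pdim_BM<\infty$.

As every $A$-module has the form $Me_\ell$, the second claim follows. Taking $M=I$ shows that $\pdim_ADA<\infty$ if and only if $\pdim_BDB<\infty$. Together with the same statement for $A^{\op}$, this is the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
By Proposition \ref{prop:finite}, we may assume that $A$ and $B$ are both Iwanaga--Gorenstein. Apply Lemma \ref{lem:key} to $M=I$. The triangles give $P^\ell\simeq DA=\nu(A)$, and $P^i\simeq\nu(P^{i+1})[1]$ for $i<\ell$. Therefore
\begin{equation}\label{eq:key}
P^1\text{ is the minimal complex of }\nu^\ell(A)[\ell-1].
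\end{equation}
By Observation \ref{obs} and Lemma \ref{lem:key}(1), the module $X_j$ is injective if and only if $P^1_j=0$. Thus $\domdim B$ is the lowest degree in which $P^1$ is non-zero.

The resolution $X$ has length $s=\idim B\ge1$. Its last term $X_s$ embeds in $\rad X_{s-1}$, so it has no non-zero injective summand. This means that
\begin{equation}\label{eq:last}
0\ne X_s\in\add e_1B.
\end{equation}
Thus $\idim B$ is the highest degree in which $P^1$ is non-zero.

Condition (2) therefore says that $P^1$ is concentrated in degree $\ell+m-1$. By \eqref{eq:key}, so does condition (1). The remaining assertions are Lemma \ref{lem:twist} and Proposition \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A$ is twisted $(m,\ell)$-Calabi--Yau, then it is twisted $(mi,\ell i)$-Calabi--Yau for every $i\ge1$. By Theorem \ref{thm:precise}, every $A^{(\ell i-1)}$ with $\ell i\ge2$ is then minimal Auslander--Gorenstein. This gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is trivial. Theorem \ref{thm:precise} and Lemma \ref{lem:twist}(2) give (2)$\Rightarrow$(1). The last assertion is Proposition \ref{prop:finite}.
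\end{proof}

\subsection{Stable higher Auslander algebras}\label{sec:stable}
To pass to cluster tilting modules we need two basic facts of higher Auslander--Reiten theory. Let $d\ge1$.
\begin{enumerate}[(a)]
\item (Higher Auslander correspondence \cite{I}.) Suppose that $\gldim\Gamma\le d+1\le\domdim\Gamma$, and let $f\in\Gamma$ be an idempotent such that $\add D(\Gamma f)$ is the category of projective-injective $\Gamma$-modules. Then $\Gamma f$ is a $d$-cluster tilting $f\Gamma f$-module, and left multiplication gives $\Gamma\simeq\End_{f\Gamma f}(\Gamma f)$.
\item (\cite[Proposition 0.2(c), Lemma 4.4(b)]{HI}.) Let $\Lambda$ be $d$-representation-finite with $d$-cluster tilting module $M$, and let $S$ be the Serre functor of $\Db(\mod\Lambda)$. Then $Z\mapsto SZ[-d]$ is a bijection from the non-projective to the non-injective indecomposables in $\add M$, up to isomorphism. Each non-projective indecomposable $Z\in\add M$ satisfies $\Hom_\Lambda(Z,\Lambda)=0$.
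\end{enumerate}

The next statement is from \cite[Proposition 3.7]{CIM2}. We apply (a) as is done there, but read the bound on the global dimension from \eqref{eq:last}.

\begin{proposition}\label{prop:realise}
Let $A$ be twisted $(m,\ell)$-Calabi--Yau with $\gldim A<\infty$. If $\ell\ge2$ and $d:=\ell+m-2\ge1$, then $A^{(\ell-2)}$ is $d$-representation-finite, with stable $d$-Auslander algebra $A$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:precise} gives $\gldim B=d+1\le\domdim B$. By Observation \ref{obs}, we can apply (a) with $f=1-e_\ell$. So $Bf$ is a $d$-cluster tilting module over $fBf=A^{(\ell-2)}$, with endomorphism algebra $B$. Since $f$ is the projection of $Bf$ onto its summand $fBf$, the stable endomorphism algebra is $B/BfB=A$.

It remains to bound $\gldim A^{(\ell-2)}$, which is finite by Proposition \ref{prop:finite}. The first column $Be_1$ is an ideal, and $C:=B/Be_1$ is another copy of $A^{(\ell-2)}$. Let $X$ be the minimal projective resolution of $I$. Since $Xe_1$ is acyclic, $X/Xe_1$ is a projective resolution of $I$ over $C$. By \eqref{eq:last} it has length at most $d$. As $DC$ is the direct sum of $I$ and a projective module, we get $\gldim C=\pdim_CDC\le d$.
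\end{proof}

For the converse, we recognise a replicated algebra inside $\Db(\mod\Lambda)$. Step 1 below is a version of the argument behind \cite[Theorem 1.1]{HI}. Step 2 is a finite form of the link between stable $d$-Auslander algebras and repetitive categories in \cite[Section 4]{IO}. The sequence in Step 3 was used by Sen for \cite[Theorem 1.4]{Se}.

\begin{proposition}\label{prop:converse}
Let $\Lambda$ be a ring-indecomposable $d$-representation-finite algebra with $d$-cluster tilting module $M$. If $A:=\underline{\End}_\Lambda(M)$ is non-zero, then it is twisted fractionally Calabi--Yau.
\end{proposition}

\begin{proof}
We work in $\Db(\mod\Lambda)$. Let $N$ be obtained from $M$ by removing the projective summands, and put $Y:=SN[-d]$. By (b), we have $A=\End(N)\simeq\End(Y)$, and the indecomposables in $\add Y$ are the non-injective ones in $\add M$.

\emph{Step 1: the action of $S$.} Let $\UU$ be the set of isomorphism classes of objects $Z[dj]$, with $Z\in\add M$ indecomposable and $j\in\Z$. Call $j$ the \emph{level}. As $S$ takes the projective modules to the injective ones, (b) shows that $S$ permutes $\UU$. Moreover, $S^{-1}$ lowers the level of $Z[dj]$ by one if $Z\in\add Y$, and preserves it otherwise.

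There are finitely many $Z$, so there are $\ell\ge2$ and integers $a_Z$ with $S^\ell Z\simeq Z[da_Z]$ for all $Z$. If $P$ is indecomposable projective and $\Hom(P,Z)\ne0$, then applying $S^\ell$ gives $a_P=a_Z$. Since $\Lambda$ is ring-indecomposable, all $a_Z$ have the same value $a$, and $a\ge1$ because $Y\ne0$.

If $U\in\UU$ has level $j$, then the levels of $U,S^{-1}U,\dots,S^{-\ell}U$ descend from $j$ to $j-a$ in steps of at most one. A step from $0$ to $-1$ is the same as a step starting in $\add Y$. Hence, for $T:=Y\oplus SY\oplus\dots\oplus S^{\ell-1}Y$,
\begin{equation}\label{eq:levels}
U\in\add T\iff 0\le j<a.
\end{equation}

\emph{Step 2: the algebra $B:=\End(T)$.} For $i<0$, the summands of $S^iY$ have negative level, so $\Hom(Y,S^iY)=0$. Serre duality $\Hom(Y,S^iY)\simeq D\Hom(Y,S^{1-i}Y)$ shows that this space also vanishes for $i\ge2$, and that it is the bimodule $DA$ for $i=1$. Thus $B\simeq A^{(\ell-1)}$, with
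\[
e_iB=\Hom(T,S^{i-1}Y)\quad\text{and}\quad I=D\Hom(S^{\ell-1}Y,T)\simeq\Hom(T,Y[da]).
\]

\emph{Step 3: a resolution of $I$.} Take an injective coresolution $0\to Y\to E^0\to\dots\to E^d\to0$. Splice $a$ of its shifts along the connecting morphism $E^d\to Y[d]$ to obtain
\[
Y\to E^0\to\dots\to E^d\to Y[d]\to E^0[d]\to\dots\to E^d[d(a-1)]\to Y[da].
\]
For $Z\in\add M$ and $0\le j<a$, the functor $\Hom(Z[dj],-)$ turns this, apart from zero terms, into
\[
0\to\Hom(Z,Y)\to\Hom(Z,E^0)\to\dots\to\Hom(Z,E^d)\to\Ext^d_\Lambda(Z,Y)\to0,
\]
which is exact because $\Ext^i_\Lambda(Z,Y)=0$ for $0<i<d$. By \eqref{eq:levels}, applying $\Hom(T,-)$ therefore gives an exact sequence
\[
0\to e_1B\to W_{n-1}\to\dots\to W_0\to I\to0,\qquad n=a(d+2)-1.
\]
The inner terms of the spliced sequence lie in $\add T$ by \eqref{eq:levels}, and have no non-zero summand in $\add Y$. So every $W_k$ is projective-injective. Hence $B$ is Iwanaga--Gorenstein with $\idim B\le n\le\domdim B$, and Theorem \ref{thm:main} applies.
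\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $A$ be twisted $(m,\ell)$-Calabi--Yau. After doubling $(m,\ell)$ if necessary, we have $\ell\ge2$. Also $m\ge0$, since $\nu^\ell(A)$ has no homology in negative degrees. Put $e:=\ell+m$. For $i\ge2$, Proposition \ref{prop:realise} applied to $(mi,\ell i)$ gives (2) with $d=ei-2$.

Conversely, assume (2). Then $A$ is a product of stable $d$-Auslander algebras of the blocks of $\Lambda$. If $A$ is ring-indecomposable, we may therefore replace $\Lambda$ by one of its blocks. In either case Proposition \ref{prop:converse} gives (1).
\end{proof}

\section{Examples}\label{sec:examples}

Being basic and being ring-indecomposable are standing conventions in \cite{CIM1}. Theorem \ref{thm:main} needs neither. The following examples show that each is needed in the one place where we assumed it.

\begin{example}\label{ex:basic}
Let $A$ be Morita equivalent to the radical square zero algebra of an oriented $3$-cycle, with $A_A\simeq P_1^{\oplus2}\oplus P_2\oplus P_3$ for the three indecomposable projective modules $P_i$. Then $A$ is selfinjective and $\nu$ permutes the $P_i$ cyclically. So $\nu^4(A)$ is projective but not isomorphic to $A$. By Theorem \ref{thm:precise}, the algebra $A^{(3)}$ is minimal Auslander--Gorenstein of selfinjective dimension $3$, although $A$ is not twisted $(0,4)$-Calabi--Yau.
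\end{example}

\begin{example}\label{ex:connected}
Let $H_n$ be the path algebra of the linearly oriented quiver of type $A_n$. The $1$-representation-finite algebra $H_2\times H_3$ has stable Auslander algebra $K\times A'$, where $A'=H_3/\rad^2H_3$. If this product were twisted $(m,\ell)$-Calabi--Yau, then the factor $K$ would force $m=0$, and so $\nu^\ell(A')\simeq A'$. This is impossible, since $A'$ is derived equivalent to $H_3$ and hence $\nu^4(A')\simeq A'[2]$.
\end{example}

\end{document}
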